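\documentclass[conference]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqm}{\mathbb{F}_{q^m}}
\newcommand{\mat}[1]{\begin{bmatrix} #1 \end{bmatrix}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}

\title{Optimality of Universal Secure Error-Correcting Schemes via Transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the problem of communicating over a linear coded network that carries $n$ packets of $m$ symbols, when an adversary reads $\mu$ links and injects $t$ erroneous packets. Silva and Kschischang proved that a zero-error, perfectly secret scheme that is independent of the network code can convey $n-2t-\mu$ packets if $m \geq n$, that no higher rate is possible, and that this rate requires $m \geq n$. A short, self-contained proof of their theorem is given, valid for all stochastic encoders and all message distributions. It rests on the observation that a universal scheme remains universal when the transmitted matrix is transposed. The bound on the rate follows from the pigeonhole principle, and the bound on the packet length is the bound on the rate of the transposed scheme. The same argument shows that, for every packet length, the maximum rate is exactly $\max\{n,m\}(\min\{n,m\}-2t-\mu)$ symbols whenever this number is positive.
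\end{abstract}

\section{Introduction}
\label{sec:introduction}

Suppose that a source sends $n$ packets of length $m$ through a network that performs linear network coding \cite{KM}. An adversary may read $\mu$ of the links, as in \cite{OW,CY}, and may corrupt $t$ of them. An end-to-end scheme is called \emph{universal} if it delivers the message without error, and reveals nothing about it, whichever feasible network code is in use.

Silva and Kschischang \cite{SK10,SK11} established three facts about such schemes. A rate of $n-2t-\mu$ packets is achievable when $m \geq n$; no scheme has a higher rate; and, apart from trivial cases, no scheme has this rate when $m<n$. The last fact is the delicate one. Their converse first trades errors for erasures and then bounds the rate by a chain of entropy inequalities. It next examines the case of equality, simultaneously over a family of transfer and wiretap matrices, to show that the codewords of each message form a code of large rank distance. A further entropy argument shows that one of these codes has many codewords, and the rank-metric Singleton bound finally gives $m \geq n$. This is the only proof of the third fact for arbitrary encoders that we know of.

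Later work has clarified the linear case. Kurihara, Matsumoto and Uyematsu \cite{KMU} described the performance of nested $\Fqm$-linear codes by relative generalized rank weights. Mart\'inez-Pe\~nas and Matsumoto \cite{MM} treated $\Fq$-linear codes and found optimal linear schemes for noiseless networks at every packet length. A description of the leakage of linear schemes by $q$-polymatroids appears in \cite{BDFH}. These descriptions of secrecy rely on linearity, so they do not replace the converse of \cite{SK10}.

In this paper, we show that the third fact is the second one applied to the transposed matrix. Error correction is a condition on ranks, so it is unaffected by transposition. Secrecy appears to depend on the orientation, since the eavesdropper sees combinations of rows. However, one averaging identity shows that a message hidden from every $\mu$ combinations of rows is also hidden from every $\mu$ combinations of columns. With $\delta = 2t+\mu$, the elementary bound of $m(n-\delta)$ symbols therefore comes with a second bound of $n(m-\delta)$ symbols, which is smaller when $m<n$ and $\delta>0$. No analysis of equality is needed, nor any result on erasures, nor the Singleton bound. Entropy enters only through $H(S) \leq \log|\calS|$. The proof also determines the maximum rate for $m<n$.

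Several ingredients are known. The scheme is that of \cite{SK10}, built on the codes of Delsarte \cite{Delsarte} and Gabidulin \cite{Gabidulin}. The criterion for error correction is in \cite{KMU} for linear schemes and in \cite{MP} for general coset schemes. The pigeonhole step is the usual one for the Singleton bound and for ramp secret sharing \cite{BM}. The averaging identity is a finite-field form of the Cram\'er--Wold principle \cite{CW}, familiar from the XOR lemma \cite{Goldreich}. The symmetry itself has two close antecedents: the dual-distance criterion for the secrecy of linear schemes \cite{KMU,MM}, and Delsarte's description of designs of bilinear forms by characters of low rank \cite{Delsarte}. Our contribution is to apply this symmetry to arbitrary encoders and to derive the converse from it. We are not aware of an earlier proof of the resulting formula for nonlinear schemes with $m<n$. Everything that the argument uses is proved below.

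Sections~\ref{sec:background} and~\ref{sec:problem} set up the notation and the problem. Section~\ref{sec:special} treats error control and secrecy separately and contains the transposition lemma. Section~\ref{sec:scheme} verifies the scheme, and Section~\ref{sec:converse} proves the converse. Section~\ref{sec:extension} allows rank-deficient networks, and Section~\ref{sec:conclusion} concludes.

\section{Background}
\label{sec:background}

\subsection{Notation}

We write $a^+ = \max\{a,0\}$, and $\tr M$ for the trace of a square matrix $M$. After a basis of $\Fqm$ over $\Fq$ is fixed, a column vector in $\Fqm^n$ is identified with a matrix in $\Fq^{n \times m}$. Its \emph{rank} is the rank of that matrix. The identification commutes with left multiplication by matrices over $\Fq$. Entropy is measured in packets, that is, with logarithms to the base $q^m$.

\subsection{Rank-Metric Codes}
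\label{ssec:codes}

Let $j \leq n \leq m$. We say that $G \in \Fqm^{j \times n}$ \emph{generates a maximum-rank-distance (MRD) code} if
\begin{equation}\label{eq:mrd}
  \rank (G^T u) > n-j \quad \text{for all nonzero } u \in \Fqm^j.
\end{equation}

The standard example \cite{Delsarte,Gabidulin} takes $g_1,\ldots,g_n \in \Fqm$ linearly independent over $\Fq$ and has the rows
\begin{equation}\label{eq:gabidulin}
  \mat{g_1^{q^i} & \cdots & g_n^{q^i}}, \qquad 0 \leq i < j,
\end{equation}
in any order. To check (\ref{eq:mrd}), note that the entries of $G^T u$ are $f(g_1),\ldots,f(g_n)$ for a nonzero polynomial $f(z) = \sum_{i<j} u_i z^{q^i}$. Since $f$ is $\Fq$-linear, each $b \in \Fq^{1 \times n}$ with $bG^Tu = 0$ gives a root $\sum_\ell b_\ell g_\ell$ of $f$, and distinct vectors $b$ give distinct roots. There are at most $q^{j-1}$ roots. The left kernel of $G^Tu$ thus has dimension less than $j$, which is (\ref{eq:mrd}).

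\subsection{Linear Network Coding}

The $n$ source packets are the rows of a matrix $X \in \Fq^{n \times m}$, and every link carries an $\Fq$-linear combination of them. In the absence of errors, a destination receives $AX$, where the transfer matrix $A \in \Fq^{N \times n}$ is known to it. The network code is \emph{feasible} if $\rank A = n$ at every destination.

\section{Problem Statement}
\label{sec:problem}

We use the model of \cite{SK10}. The message $S$ has an arbitrary distribution on a finite set $\calS$, from which values of probability zero have been removed. The encoder is an arbitrary conditional distribution of $X$ given $S$. The possible codewords for the message $s$ form the set
\begin{equation}\nonumber
  \calX_s = \{x \in \Fq^{n \times m} : \Pr[X=x \mid S=s] > 0\}.
\end{equation}

The destination and the eavesdropper observe, respectively,
\begin{equation}\nonumber
  Y = AX + DZ \qquad \text{and} \qquad W = BX,
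\end{equation}
where $D \in \Fq^{N \times t}$, $Z \in \Fq^{t \times m}$ and $B \in \Fq^{\mu \times n}$. The error $DZ$ can be any $N \times m$ matrix of rank at most $t$.

The scheme is \emph{universally $t$-error-correcting} if $H(S|Y)=0$ for every $A$ of rank $n$ and every distribution of $(D,Z)$, which may depend on $X$. It is \emph{universally secret under $\mu$ observations} if $BX$ is independent of $S$ for every $B \in \Fq^{\mu \times n}$. A scheme with both properties will be called \emph{universal}, and its \emph{rate} is $H(S)$. As the definitions cover all $A$, the number of destinations plays no role. Throughout, we put
\begin{equation}\nonumber
  \delta = 2t+\mu.
\end{equation}

\section{Special Cases}
\label{sec:special}

We take the two requirements one at a time and show that neither distinguishes rows from columns.

\subsection{Error Control Only}

The following criterion is known \cite{KMU,MP}.

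\medskip
\begin{lemma}\label{lem:errors}
A scheme is universally $t$-error-correcting if and only if
\begin{equation}\label{eq:distance}
  \rank(x-x') > 2t \quad \text{for all } x \in \calX_s,\ x' \in \calX_{s'},\ s \neq s'.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $\rank A = n$. If $Ax+E = Ax'+E'$ with $E$ and $E'$ of rank at most $t$, then $\rank(x-x') = \rank(E'-E) \leq 2t$. So under (\ref{eq:distance}), $Y$ determines $S$.

If (\ref{eq:distance}) fails for $x$ and $x'$, then $A(x-x')$ is a sum of at most $2t$ matrices of rank one. It can therefore be written as $E'-E$ with $E$ and $E'$ of rank at most $t$. When $(D,Z)$ is uniform and independent of $(S,X)$, the output $Ax+E = Ax'+E'$ has positive probability under both messages, so $H(S|Y)>0$.
\end{IEEEproof}
\medskip

Condition (\ref{eq:distance}) is plainly preserved when $X$ is replaced by $X^T$.

\subsection{Security Only}

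The next lemma is the key step. It makes no assumption on the joint distribution of $S$ and $X$ beyond secrecy.

\medskip
\begin{lemma}\label{lem:transpose}
If $BX$ is independent of $S$ for every $B \in \Fq^{\mu \times n}$, then $CX^T$ is independent of $S$ for every $C \in \Fq^{\mu \times m}$.
\end{lemma}
\begin{IEEEproof}
For $M \in \Fq^{\mu \times n}$, the fraction of matrices $B \in \Fq^{\mu \times n}$ with $\tr(BM^T)=0$ is $1$ if $M=0$ and $1/q$ otherwise. Fix $C$ and $w \in \Fq^{\mu \times n}$, take $M = CX^T - w$, and average over $X$ given $S=s$. This gives
\begin{multline}\label{eq:average}
  \frac{1}{q^{\mu n}} \sum_{B} \Pr\big[\tr(BXC^T) = \tr(Bw^T) \,\big|\, S=s\big] \\
  = \frac{1}{q} + \Big(1-\frac{1}{q}\Big) \Pr\big[CX^T = w \,\big|\, S=s\big].
\end{multline}
Each event on the left is determined by $BX$, so its probability does not depend on $s$. Hence neither does the probability on the right.
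\end{IEEEproof}
\medskip

Together, the two lemmas show that \emph{if $X$ is a universal encoding of $S$ in $\Fq^{n \times m}$, then $X^T$ is a universal encoding of $S$ in $\Fq^{m \times n}$}, with the same $t$ and $\mu$.

\section{Achievable Scheme}
\label{sec:scheme}

In this section, we verify the scheme of \cite{SK10} directly. Let $m \geq n$ and $0 < k \leq n-\delta$. Choose $G_1 \in \Fqm^{k \times n}$ and $G \in \Fqm^{\mu \times n}$ so that both $G$ and
\begin{equation}\nonumber
  G_0 = \mat{G_1 \\ G}
\end{equation}
generate MRD codes. For instance, $G$ may consist of the rows (\ref{eq:gabidulin}) with $0 \leq i < \mu$, and $G_1$ of those with $\mu \leq i < \mu+k$. To send $S \in \Fqm^k$, the source draws $V$ uniformly from $\Fqm^\mu$, independently of $S$, and transmits
\begin{equation}\label{eq:encoder}
  X = G_1^T S + G^T V.
\end{equation}

Codewords of distinct messages differ by $G_0^Tu$ for some $u \neq 0$. By (\ref{eq:mrd}), this difference has rank greater than $n-k-\mu \geq 2t$. Thus (\ref{eq:distance}) holds.

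For secrecy, first let $B \in \Fq^{\mu \times n}$ have rank $\mu$. If $BG^Tv=0$, then $\rank(G^Tv) \leq n-\mu$, so $v=0$ by (\ref{eq:mrd}). The linear map $v \mapsto BG^Tv$ is therefore a bijection of $\Fqm^\mu$. It follows that $BX = BG_1^TS + BG^TV$ is uniform for every value of $S$. Since $\mu \leq n$, any other $B \in \Fq^{\mu \times n}$ can be written as $PB'$ with $B' \in \Fq^{\mu \times n}$ of rank $\mu$, and then $BX$ is a function of $B'X$. We have obtained the direct part.

\medskip
\begin{theorem}\label{thm:direct}
For $m \geq n$ and $0 < k \leq n-2t-\mu$, the encoder (\ref{eq:encoder}) is universal for every distribution of $S$ on $\Fqm^k$. In particular, the rate of $k$ packets is achievable.
\end{theorem}
\medskip

With the rows (\ref{eq:gabidulin}), the matrix $G_0$ generates a Gabidulin code, so the efficient decoders of \cite{Gabidulin,SKK} apply, as noted in \cite{SK10}.

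\section{Converse Results}
\label{sec:converse}

We now prove one counting bound and apply it twice.

\medskip
\begin{theorem}\label{thm:converse}
Every universal scheme satisfies
\begin{equation}\label{eq:bounds}
  |\calS| \leq q^{m(n-\delta)^+} \qquad \text{and} \qquad |\calS| \leq q^{n(m-\delta)^+}.
\end{equation}
Consequently, its rate is at most $(n-2t-\mu)^+$ packets. If $0 < 2t+\mu < n$, the rate can equal $n-2t-\mu$ only when $m \geq n$.
\end{theorem}
\begin{IEEEproof}
By secrecy, the first $\min\{\mu,n\}$ rows of $X$ have the same distribution under every message. We can therefore pick one codeword $x_s \in \calX_s$ for each $s \in \calS$ so that all the $x_s$ agree in these rows. If two of them also agreed in their last $(n-\delta)^+$ rows, they would differ in at most $2t$ rows, contrary to (\ref{eq:distance}). So these last rows determine $s$, which gives the first bound in (\ref{eq:bounds}).

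By Lemmas~\ref{lem:errors} and~\ref{lem:transpose}, $X^T$ is also a universal encoding of $S$. The first bound for $X^T$ is the second bound for $X$.

The claim on the rate follows from $H(S) \leq \log_{q^m}|\calS|$. Finally, if $H(S) = n-\delta > 0$, the second bound gives
\begin{equation}\nonumber
  m(n-\delta) \leq n(m-\delta),
\end{equation}
that is, $n\delta \leq m\delta$. For $\delta>0$, this means $m \geq n$.
\end{IEEEproof}
\medskip

The condition $0<\delta<n$ is implicit in \cite{SK10} and cannot be dropped. If $\delta=0$, uncoded transmission is optimal for every $m$. If $\delta \geq n$, the maximum rate is zero for every $m$.

Theorems~\ref{thm:direct} and~\ref{thm:converse} together are the theorem of Silva and Kschischang. They also settle the case of short packets.

\medskip
\begin{corollary}\label{cor:exact}
For all $q$, $n$, $m$, $t$ and $\mu$, the largest number of messages in a universal scheme is
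\begin{equation}\nonumber
  q^{\max\{n,m\}\,(\min\{n,m\}-2t-\mu)^+}.
\end{equation}
\end{corollary}
\begin{IEEEproof}
This number is one of the two bounds in (\ref{eq:bounds}). It equals $1$, and is trivially attained, if $\min\{n,m\} \leq \delta$. Otherwise, for $m \geq n$, it is attained by Theorem~\ref{thm:direct} with $k=n-\delta$. For $m<n$, use that theorem for $m$ packets of length $n$, and transmit the transpose of the codeword. The result is universal by Lemmas~\ref{lem:errors} and~\ref{lem:transpose}.
\end{IEEEproof}

\section{Extension to Rank-Deficient Networks}
\label{sec:extension}

The journal version \cite{SK11} requires correct decoding for all $A \in \Fq^{n \times n}$ of rank at least $n-\rho$. Lemma~\ref{lem:errors} then holds with $2t+\rho$ in place of $2t$, by the argument given in \cite{SK11} for deterministic encoders. Indeed, multiplication by $A$ lowers the rank of $x-x'$ by at most $\rho$, which gives sufficiency. For necessity, suppose that $d = \rank(x-x') \leq 2t+\rho$. Choose $A$ whose kernel is a subspace of dimension $\min\{\rho,d\}$ of the column space of $x-x'$. Then $A(x-x')$ has rank $(d-\rho)^+ \leq 2t$ and can be split as before.

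Sections~\ref{sec:scheme} and~\ref{sec:converse} use error correction only through (\ref{eq:distance}). Theorems~\ref{thm:direct} and~\ref{thm:converse} and Corollary~\ref{cor:exact} therefore remain true with $2t$ replaced by $2t+\rho$ throughout.

\section{Conclusion}
\label{sec:conclusion}

We have shown that the number of packets and the packet length play symmetric roles in universal secure error correction, even for nonlinear stochastic encoders. This symmetry reduces both converse statements of Silva and Kschischang to a single pigeonhole argument. It also yields the maximum rate for every packet length, which is attained by their scheme or by its transpose.

\begin{thebibliography}{99}

\bibitem{KM}
R.~Koetter and M.~M\'edard, ``An algebraic approach to network coding,'' \emph{IEEE/ACM Trans. Netw.}, vol.~11, no.~5, 2003.

\bibitem{OW}
L.~H. Ozarow and A.~D. Wyner, ``Wire-tap channel II,'' \emph{AT\&T Bell Labs. Tech. J.}, vol.~63, no.~10, 1984.

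\bibitem{CY}
N.~Cai and R.~W. Yeung, ``Secure network coding,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2002.

\bibitem{SK10}
D.~Silva and F.~R. Kschischang, ``Universal secure error-correcting schemes for network coding,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2010, arXiv:1001.3387.

\bibitem{SK11}
D.~Silva and F.~R. Kschischang, ``Universal secure network coding via rank-metric codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~2, 2011, arXiv:0809.3546.

\bibitem{KMU}
J.~Kurihara, R.~Matsumoto, and T.~Uyematsu, ``Relative generalized rank weight of linear codes and its applications to network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~7, 2015, arXiv:1301.5482.

\bibitem{MM}
U.~Mart\'inez-Pe\~nas and R.~Matsumoto, ``Relative generalized matrix weights of matrix codes for universal security on wire-tap networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~4, 2018, arXiv:1612.01888.

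\bibitem{BDFH}
E.~Byrne, J.~V. Dinesen, R.~Freij-Hollanti, and C.~Hollanti, ``A $q$-polymatroid framework for information leakage in secure linear network coding,'' 2026, arXiv:2601.07567.

\bibitem{Delsarte}
P.~Delsarte, ``Bilinear forms over a finite field, with applications to coding theory,'' \emph{J. Combin. Theory Ser. A}, vol.~25, no.~3, 1978.

\bibitem{Gabidulin}
E.~M. Gabidulin, ``Theory of codes with maximum rank distance,'' \emph{Probl. Inf. Transm.}, vol.~21, no.~1, 1985.

\bibitem{MP}
U.~Mart\'inez-Pe\~nas, ``On the similarities between generalized rank and Hamming weights and their applications to network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~7, 2016.

\bibitem{BM}
G.~R. Blakley and C.~Meadows, ``Security of ramp schemes,'' in \emph{Advances in Cryptology (CRYPTO '84)}, 1985.

\bibitem{CW}
H.~Cram\'er and H.~Wold, ``Some theorems on distribution functions,'' \emph{J. London Math. Soc.}, vol.~11, 1936.

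\bibitem{Goldreich}
O.~Goldreich, ``Three XOR-lemmas---an exposition,'' \emph{Electron. Colloq. Comput. Complex.}, TR95-056, 1995.

\bibitem{SKK}
D.~Silva, F.~R. Kschischang, and R.~K\"otter, ``A rank-metric approach to error control in random network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~9, 2008.

\end{thebibliography}

\end{document}
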